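# Non-integrability of the ABC flow for all non-zero parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the ABC flow has a non-constant meromorphic first integral on $\mathbb C^3$ only when $ABC=0$. No suitable particular solution is known for general parameters, so we use higher variational equations along a line at infinity. A residue of order 3 produces a non-trivial monodromy commutator. Since first integrals may have essential singularities at infinity, we then estimate an infinite sequence of conjugates of this commutator, with control of the error. We find that for $ABC\neq0$, every complex trajectory outside a countable union of surfaces is dense in $\mathbb C^3$.

*Keywords:* non-integrability, ABC flow, higher variational equations, holonomy.

## I. Introduction

This article deals with the first integrals of the Arnold–Beltrami–Childress flow
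$$\dot x=A\sin z+C\cos y,\qquad \dot y=B\sin x+A\cos z,\qquad \dot z=C\sin y+B\cos x. \tag{1}$$
Its vector field $u$ satisfies $\operatorname{curl}u=u$, so it preserves volume and is a steady solution of the Euler equations. Arnold [1] proposed it as a flow whose streamlines could fill three-dimensional regions, and Hénon [2] supported this numerically. The system is integrable when $ABC=0$. Numerical experiments and the Painlevé test of Dombre et al. [3] suggest that it is integrable in no other case.

Proofs are available for special parameters. When two of $A^2,B^2,C^2$ are equal there is an explicit solution, whose variational equation was used by Ziglin [4, 5] and by Maciejewski and Przybylska [6]. Near $ABC=0$, perturbation methods apply [7, 8]. See also [9] for a recent study of $C^1$ non-integrability through periodic orbits. To our knowledge, meromorphic non-integrability has not been proved for general $A,B,C$. We prove it here, as a consequence of stronger statements. We first fix the vocabulary.

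**Definition 1.** Time, coordinates and parameters are complex. The *trajectory* of a point of $\mathbb C^3$ is the set of points reached by continuing its solution along all paths in complex time. A *meromorphic first integral* is a meromorphic function $F$ on $\mathbb C^3$ with $u(F)=0$. No periodicity or growth condition is imposed on $F$.

**Definition 2.** Let $L$ be a leaf of a holomorphic foliation by curves, and $T$ a transversal at $o\in L$. Following the nearby leaves along a loop of $L$ based at $o$ gives a germ $(T,o)\to(T,o)$, the *holonomy* of the loop. Its $n$-jet is the monodromy of the normal variational equations up to order $n$.

We will use the following case of Poincaré's linearization theorem [10, §5].

**Theorem 1** (Poincaré). *A germ of holomorphic vector field vanishing at $0$, whose linear part has $-1$ as its only eigenvalue, is conjugate to its linear part by a biholomorphism tangent to the identity.*

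**Remark 1.** Suppose that a linearizing coordinate $w$ satisfies $w'=-w$. Then $\{w=0\}$ is the only smooth invariant hypersurface tangent to $\{w=0\}$. Indeed, write such a hypersurface as a graph $w=\varphi$. The lowest homogeneous part of $\varphi$, of degree $m\ge2$, would be an eigenvector of the linear field on $\{w=0\}$ with eigenvalue $-1$. But the only eigenvalue in degree $m$ is $-m$.

## II. Main Results

**Theorem 2.** *Assume $ABC\ne0$. There is a closed set $K\subset\mathbb C^3$, contained in a countable union of locally closed complex surfaces, such that the trajectory of every point outside $K$ is dense in $\mathbb C^3$. In particular, the complex trajectory of almost every real point is dense in $\mathbb C^3$.*

**Theorem 3.** *Assume $ABC\neq0$. If a meromorphic $1$-form $\theta$ on $\mathbb C^3$ satisfies $\theta(u)=0$ and $\theta\wedge d\theta=0$, then $\theta=0$.*

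Theorem 3 also excludes multivalued first integrals whose differential is proportional to a meromorphic form, such as Darboux integrals.

**Corollary 1.** *System (1) has a non-constant meromorphic first integral if and only if $ABC=0$. If $ABC\ne0$, every continuous first integral on $\mathbb C^3$ is constant, and every meromorphic vector field commuting with $u$ is a constant multiple of $u$.*

We follow Combot and Koutschan [11] in computing a higher order monodromy commutator. For homogeneous potentials, they reduce a monodromy commutator of the third order variational equation to a residue. They then handle an unbounded integer parameter by asymptotics with error control. Our estimates also involve an integer, the number of turns around a singular point.

Two obstacles prevent a direct use of the Morales–Ramis–Simó theorem [12]. The only curves available for all parameters lie at infinity, outside the phase space. Moreover, a first integral need not extend meromorphically to these curves, so a non-trivial commutator is not by itself a contradiction. The proof therefore has two parts:

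1. We compactify the phase space and show that almost every trajectory reaches one of twelve singular points at infinity. We compute a commutator along a line through such a point.
2. We show that iterates of conjugates of this commutator converge to flows. These flows act inside the phase space, where first integrals are defined.

The use of holonomy at infinity to obtain dense leaves goes back to Khudai-Verenov and Ilyashenko (see [10]). Obtaining flows by conjugation with powers of a parabolic germ is an idea of Nakai [13] in dimension one. The higher dimensional results of Loray and Rebelo [14] use a contracting holonomy, whereas ours have linear part of determinant $1$. The logarithmic singularities behind our computation were found in [3].

Until Section VIII we assume $ABC\neq0$.

## III. Behaviour at Infinity

We call *waves* the six functions
$$X_\pm=\tfrac B2e^{\pm ix},\qquad Y_\pm=\tfrac C2e^{\pm iy},\qquad Z_\pm=\tfrac A2e^{\pm iz}.$$
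System (1) becomes
$$\begin{aligned}
i\dot x&=Z_+-Z_-+i(Y_++Y_-),\\
i\dot y&=X_+-X_-+i(Z_++Z_-),\\
i\dot z&=Y_+-Y_-+i(X_++X_-).
\end{aligned}\tag{2}$$
Taken as homogeneous coordinates, the waves define a map $\Pi$ from $\mathbb C^3$ to the threefold
$$\mathcal X=\{X_+X_-/B^2=Y_+Y_-/C^2=Z_+Z_-/A^2\}\subset\mathbb P^5 .$$
It is the universal covering of the open set $\mathcal X^\circ$ where these products are non-zero. The deck transformations are translations. They preserve $u$ up to sign, so they permute the trajectories.

In the affine chart where a wave $W$ is non-zero, (2) shows that $u/W$ is a polynomial vector field, tangent to the coordinate hyperplanes. Thus the foliation by trajectories extends to $\mathcal X$, and $\partial\mathcal X=\mathcal X\setminus\mathcal X^\circ$ is invariant.

**Definition 3.** The set $\partial\mathcal X$ is divided into $8$ *faces*, $12$ *edges* and $6$ *vertices*, on which exactly three, two and one waves are non-zero. They are arranged as in an octahedron.

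Consider the substitutions sending $(x,y,z;A,B,C)$ to
$$(y,z,x;B,C,A),\qquad(-x,-y,z;A,-B,C),\qquad(\tfrac\pi2-y,\tfrac\pi2-x,\tfrac\pi2-z;A,C,B).$$
They preserve the form of (1), the last two with time reversed. They generate the rotation group of the octahedron, which is transitive on faces, on edges and on vertices. It is therefore enough to study one of each. A prime will denote the derivative along $u/Y_+$, and $\tau$ the corresponding time.

**The edge $(Y_+,Z_+)$.** Near this edge, $\mathcal X$ has coordinates
$$\zeta=iZ_+/Y_+\in\mathbb C^*,\qquad v_1=X_+/Y_+,\qquad v_2=X_-/Y_+ .$$
The ratios $Y_-/Y_+$ and $Z_-/Y_+$ are multiples of $v_1v_2$. From (2),
$$\begin{aligned}
\zeta'&=\zeta\big(1-\zeta+(i-1)v_1+(i+1)v_2+O(v_1v_2)\big),\\
v_1'&=v_1\big(i(1-\zeta)-\zeta+O(v)\big),\\
v_2'&=v_2\big(-i(1-\zeta)-\zeta+O(v)\big).
\end{aligned}\tag{3}$$
The edge $\{v=0\}$ consists of a singular point $\zeta=1$, which we call its *node*, and of the leaf $L=\{v=0,\ \zeta\ne0,1\}$.

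**Lemma 1.** *There are coordinates $(\eta,w_1,w_2)$ centred at the node, defined on the polydisc of radius $2$, such that each $w_j/v_j$ is holomorphic and non-vanishing, and*
$$\eta'=-\eta-\ell,\qquad w_j'=-w_j,\qquad\text{where }\ell=w_1+w_2. \tag{4}$$

*Proof.* With $\xi=1-\zeta$, the linear part of (3) is
$$\xi'=-\xi-(i-1)v_1-(i+1)v_2,\qquad v_j'=-v_j.$$
Apply Theorem 1. By Remark 1, the invariant surfaces $\{v_j=0\}$ become coordinate planes. Multiply the last two coordinates by $i-1$ and $i+1$, and then all three by a large common constant. ∎

**The face $(X_+,Y_+,Z_+)$.** Near this face we use $p=X_+/Y_+$, $q=Z_+/Y_+$ and $\rho=Y_-/Y_+$. On the face $\rho=0$, and
$$p'=p(q+i-p-iq),\qquad q'=q(1+ip-p-iq). \tag{5}$$
The only zero with $pq\ne0$ is $p=q=1$. We call it the *saddle* of the face. There $\rho'/\rho=-2(1+i)$, and the Jacobian matrix of (5) has trace $-1-i$ and determinant $-i$. The three eigenvalues are therefore
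$$-2(1+i),\qquad-\tfrac{1+\sqrt3}2(1+i),\qquad\tfrac{\sqrt3-1}2(1+i).$$
So the saddle is hyperbolic for real $\tau$. By the stable manifold theorem, the points whose forward real orbit stays in a small ball around it lie on a complex surface tangent to the field, its *local stable manifold*.

**Theorem 4.** *Let $\Gamma$ be a non-constant trajectory. Then either $\Pi(\Gamma)$ meets the local stable manifold of a saddle, or its closure contains a node.*

*Proof.* Put $\Gamma_\infty=\overline{\Pi(\Gamma)}\cap\partial\mathcal X$, a compact invariant set. It is not empty. Otherwise the imaginary parts of $x,y,z$ would be bounded on $\Gamma$, so the solution would be entire, and then constant by Liouville's theorem. We go through the possible positions of a point of $\Gamma_\infty$.

(a) *A point of an edge.* Either it is the node, or $\Gamma_\infty$ contains the leaf $L$ and hence the node.

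(b) *A vertex*, say $Y_+$. The functions $(\sigma_1,\dots,\sigma_4)=(X_+,X_-,Z_+,Z_-)/Y_+$ satisfy
$$\sigma_j'=\sigma_j\big(\mu_j+O(\sigma)\big),\qquad(\mu_1,\dots,\mu_4)=(i,-i,1,-1).$$
Take points of $\Pi(\Gamma)$ tending to the vertex. We may assume that the largest coordinate is always the same $\sigma_j$, of modulus $\varepsilon_n\to0$. Follow the field along $\tau=t/\mu_j$, $t\ge0$.

For $l\ne j$ we have $\operatorname{Re}(\mu_l/\mu_j)\le0$. So there are constants $M,\delta>0$ such that, as long as $|\sigma_j|\le\delta$, the coordinate $\sigma_j$ remains the largest and
$$\frac{d}{dt}\log|\sigma_j|\ge\frac12,\qquad\frac d{dt}\log|\sigma_l|\le M|\sigma_j|\le2M\frac d{dt}|\sigma_j| .$$
When $|\sigma_j|$ reaches $\delta$, the other coordinates have modulus at most $\varepsilon_ne^{2M\delta}$. In the limit we obtain a point of $\Gamma_\infty$ on an edge, and (a) applies.

(c) *A point of a face, other than the saddle.* Its solution of (5) is non-constant, so it is unbounded in $\mathbb C^2$ by Liouville's theorem. Hence $\Gamma_\infty$ contains a point of the closed face with $Y_+=0$, and (a) or (b) applies.

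(d) *A saddle.* Suppose that $\Pi(\Gamma)$ does not meet its local stable manifold. Take points of $\Pi(\Gamma)$ tending to the saddle. Their forward real orbits leave a fixed small ball, and $|\rho|$ decreases until they do. The exit points accumulate at a point of the face other than the saddle, and (c) applies. ∎

## IV. Higher Order Variational Equations at Infinity

By (3), the first order variational equation along $L$ is
$$\frac{dv_1}{v_1}=\Big(\frac i\zeta-\frac1{1-\zeta}\Big)d\zeta,\qquad\frac{dv_2}{v_2}=\Big(-\frac i\zeta-\frac1{1-\zeta}\Big)d\zeta. \tag{6}$$
Its solutions are multiples of $\zeta^{\pm i}(1-\zeta)$. Its monodromy is abelian, so there is no obstruction at this order.

We take the transversal $T=\{\eta=1\}$, with coordinates $w=(w_1,w_2)$. All holonomies preserve both axes. Let $h$ be the holonomy of a loop turning once around $\zeta=0$. By (6), its linear part is
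$$\Lambda=\operatorname{diag}(\lambda,\lambda^{-1}),\qquad\lambda=e^{-2\pi}.$$
Let $g$ be the holonomy of the circle $|\eta|=1$ around the node. We can compute it to all orders. Write $E=w_1\partial_{w_1}+w_2\partial_{w_2}$ and, for $\ell\neq0$,
$$s=w_2/\ell,\qquad r=1/\ell,\qquad\Phi=r+\log r .$$

**Lemma 2.** *We have $s\circ g=s$ and $\Phi\circ g=\Phi+2\pi i$. Equivalently,*
$$g=\exp(2\pi iN),\qquad N=-\frac{\ell}{1+\ell}\,E .$$

*Proof.* The solution of (4) starting at $(1,w)$ is $e^{-\tau}(1-\tau\ell,\,w)$. It returns to $T$ at $\tau=-2\pi i+\delta$, where $\delta$ is the small solution of $e^\delta=1+(2\pi i-\delta)\ell$. Thus $g(w)=e^{-\delta}w$. It follows that $r\circ g=r+2\pi i-\delta$ and $\log r\circ g=\log r+\delta$. Finally, $N(s)=0$ and $N(\Phi)=1$. ∎

We now put
$$g_1=h^{-1}gh,\qquad f=g^{-1}g_1^{-1}gg_1,\qquad\tilde f=h^{-1}fh .$$

**Theorem 5.** *There are polynomials $a,b$ such that, uniformly for bounded $s$,*
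$$s\circ f=s+a(s)r^{-3}+O(r^{-4}),\qquad r\circ f=r+b(s)r^{-2}+O(r^{-3}). \tag{7}$$
*The same holds for $\tilde f$, with polynomials $\tilde a,\tilde b$. Moreover:*

1. *$b(0)$ is real and non-zero;*
2. *$\tilde b/b$ is not constant;*
3. *$a$ is not identically zero.*

*Proof.* We have $g_1=\exp(2\pi iN_1)$ with $N_1=h^*N$. The quadratic parts of $N$ and $N_1$ are $-\ell E$ and $-(\ell\circ\Lambda)E$, and they commute. So $[N,N_1]$ has order at least $4$. By the Campbell–Hausdorff formula,
$$f(w)=w+F(w)+O(w^5),$$
where $F=(F_1,F_2)$ is $c=\pm4\pi^2$ times the part of degree $4$ of $[N,N_1]$. Since $w=(1-s,s)/r$, we obtain (7) with
$$a=(1-s)F_2-sF_1,\qquad b=-F_1-F_2,$$
where $F$ is evaluated at $(1-s,s)$. For $\tilde f$, the map $F$ is replaced by $\Lambda^{-1}\circ F\circ\Lambda$.

Let us restrict to the axis $w_2=0$, and write $w$ for $w_1$. There
$$N=(-w^2+w^3+\cdots)\partial_w,\qquad N_1=(-\lambda w^2+\kappa w^3+\cdots)\partial_w .$$
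The $1$-forms dual to these fields have residues $-1$ and $-\kappa/\lambda^2$ at $0$. One form is the pull-back of the other by $h$, so the residues are equal and $\kappa=\lambda^2$. Therefore
$$[N,N_1]=\big((\lambda-\lambda^2)w^4+\cdots\big)\partial_w .$$
On the other axis the computation is the same, with $\lambda^{-1}$ in place of $\lambda$. We get
$$b(0)=-c(\lambda-\lambda^2),\qquad b(1)=-c(\lambda^{-1}-\lambda^{-2}),$$
$$\tilde b(0)=\lambda^3b(0),\qquad\tilde b(1)=\lambda^{-3}b(1).$$
This proves the first two claims.

For the third we use the conservation of volume. The form $\iota_u(dx\wedge dy\wedge dz)$ is closed and has $u$ in its kernel. So its restriction $\omega$ to $T$, defined up to sign, is invariant under holonomy. The volume form is a constant multiple of $d\zeta\wedge dv_1\wedge dv_2/(\zeta v_1v_2)$. The field $u/Y_+$ is holomorphic and transverse to $T$, and $Y_+^2=B^2/(4v_1v_2)$. Hence
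$$\omega=m(w)\,(w_1w_2)^{-3/2}\,dw_1\wedge dw_2,$$
with $m$ holomorphic and $m(0)\ne0$.

Suppose that $a=0$. Then $F=\mu\cdot(w_1,w_2)$ for a cubic form $\mu$. Up to terms of order $4$, the Jacobian of $f$ is $1+5\mu$, the factor $(w_1w_2)^{-3/2}$ is multiplied by $1-3\mu$, and $m$ is unchanged. So $f^*\omega/\omega=1+2\mu+O(w^4)$. This forces $\mu=0$, contradicting $b(0)\ne0$. ∎

**Remark 2.** The residue used above is the classical formal invariant of a parabolic germ [10]. It is determined by the variational equation of order $3$ at the node, and it does not depend on $A,B,C$. This is why no exceptional parameters occur, and why the non-linear part of $h$ is never needed.

## V. Holonomy and Asymptotics

For $\operatorname{Im}\Phi>R\ge\pi+2$, the map $r\mapsto\Phi-\log r$ (principal branch) is a contraction of the half-plane $\operatorname{Im}r\ge R-\pi$. Its fixed point is a holomorphic function
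$$r(\Phi)=\Phi+O(\log|\Phi|).$$

**Definition 4.** Let $\Delta$ be an open disc whose closure avoids $0$ and $1$. A *sector* is a domain
$$\mathcal D=\{(s,\Phi):\ s\in\Delta,\ \operatorname{Im}\Phi>R\},$$
embedded in $T\cap\mathcal X^\circ$ by $w=(1-s,s)/r(\Phi)$, with $R$ sufficiently large. The subsets $\{s=\text{const}\}$ are its *fibres*.

On a sector, $g$ is the translation $\Phi\mapsto\Phi+2\pi i$.

**Lemma 3.** *Let $(\eta_0,w^0)\in\mathcal X^\circ$ satisfy $|\eta_0|\le1$, $|w^0_j|\le\frac12$ and $\ell_0=\ell(w^0)\ne0$. Then its leaf meets a sector, at a point where $s=w_2^0/\ell_0$.*

*Proof.* The solution of (4) is $e^{-\tau}(\eta_0-\tau\ell_0,\,w^0)$, and $s$ is constant along it. For a large integer $k$, put
$$\Phi_k=\eta_0/\ell_0-\log\ell_0+2\pi ik,\qquad\tau_k=\log\ell_0+\log r(\Phi_k)-2\pi ik .$$
At time $\tau_k$ we have $\ell=1/r(\Phi_k)$ and $\eta=1$, so this point lies in a sector.

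It remains to reach it inside the polydisc. Use the broken line $0\to t\to t+\tau_k\to\tau_k$, with $t$ real and large. The middle segment is mapped close to the node. The other two are forward real orbits of points with $|\eta|\le1$ and $|\ell|\le1$. Along them $|w_j|$ decreases and $|\eta|\le1$, because $e^{-t}(1+t)\le1$. ∎

A sector is simply connected. From now on we identify it with one of its lifts to $\mathbb C^3$.

**Lemma 4.** *If $p$ and $f(p)$ belong to $\mathcal D$, they lie on the same trajectory in $\mathbb C^3$. The same holds for $\tilde f$. There is a deck transformation $\gamma$ such that $p$ and $\gamma(g(p))$ lie on the same trajectory for all $p\in\mathcal D$.*

*Proof.* The coordinates $x,y,z$ are affine functions of $\log\zeta,\log v_1,\log v_2$. By (3), as $w\to0$ the increments of these logarithms along the path from $p$ to $f(p)$ tend to the periods of $d\zeta/\zeta$ and of the forms (6). These periods vanish, because the loop defining $f$ is a commutator.

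So the lifted path ends close to $p$. By (7), the point $f(p)\in\mathcal D$ is also close to $p$ in $\mathbb C^3$. These two points have the same image under $\Pi$, so they coincide when $R$ is large. The same argument applies to $\tilde f$.

For $g$, the lifted path ends at the image of $g(p)$ by a deck transformation. It depends continuously on $p$, so it is constant. ∎

For real $t$, define
$$\varphi_t(s,\Phi)=(s,\Phi+tb(s)),\qquad\tilde\varphi_t(s,\Phi)=(s,\Phi+t\tilde b(s)).$$

**Theorem 6.** *Suppose that $p$ and $\varphi_t(p)$ belong to $\mathcal D$. Then, near $p$, the map $\varphi_t$ is a uniform limit of holonomy maps which send each point to a point of its own trajectory in $\mathbb C^3$. The same holds for $\tilde\varphi_t$.*

*Proof.* Put $f_k=g^{-k}fg^k$. On a compact subset of $\mathcal D$, it is defined for all large $k$. Write $\sim$ for "lies on the same trajectory as". Deck transformations permute trajectories, so Lemma 4 gives
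$$p\sim\gamma^k(g^kp)\sim\gamma^k(fg^kp)=\gamma^k(g^kf_kp)\sim f_kp .$$

By (7), $\Phi\circ f=\Phi+b(s)r^{-2}+O(r^{-3})$. At the point $g^kp$ we have $r=2\pi ik+O(\log k)$. Hence, uniformly on compact subsets of $\mathcal D$,
$$f_k^{\pm1}(s,\Phi)=\Big(s+O(k^{-3}),\ \ \Phi\mp\frac{b(s)}{4\pi^2k^2}+O(k^{-3}\log k)\Big). \tag{8}$$

The segment from $p$ to $\varphi_t(p)$ lies in $\mathcal D$, by convexity. Fix a compact neighbourhood of it. Iterate $f_k$ if $t<0$, or $f_k^{-1}$ if $t>0$, exactly $\lfloor4\pi^2|t|k^2\rfloor$ times. As long as the iterates stay in this neighbourhood, (8) bounds the total change of $s$ by $O(k^{-1})$ and the total error in $\Phi$ by $O(k^{-1}\log k)$. For large $k$ they therefore never leave it, and the iterated map converges to $\varphi_t$. The proof for $\tilde f$ is identical. ∎

## VI. Application to First Integrals

*Proof of Theorem 3.* Suppose $\theta\ne0$. The hypotheses give $\theta\wedge\mathcal L_u\theta=0$, so the plane field $\ker\theta$ is invariant under the flow. It induces a meromorphic direction field on $\mathcal D$. This direction field is invariant under $f$ by Lemma 4. It is invariant under $\varphi_t$ and $\tilde\varphi_t$ by Theorem 6, since holomorphic maps converge together with their derivatives.

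Suppose that it has the form $d\Phi=n(s,\Phi)\,ds$, with $n$ meromorphic. Invariance under $\varphi_t$ means that
$$n(s,\Phi+tb(s))=n(s,\Phi)+t\,\frac{db}{ds}.$$
So $\partial_\Phi n$ is the logarithmic derivative of $b$. For the same reason it is the logarithmic derivative of $\tilde b$. Then $\tilde b/b$ is constant, contrary to Theorem 5.

The only other possibility is the direction field $ds=0$. It is not invariant under $f$, by (7) and because $a\ne0$. ∎

## VII. Application to Dense Trajectories

**Definition 5.** A point of $\mathbb C^3$ is *transitive* if it has a neighbourhood $O$ such that every trajectory meeting $O$ contains $O$ in its closure. We denote by $K$ the set of non-transitive points.

The set $K$ is closed. It is a union of trajectories, and it is invariant under deck transformations. In particular $\Pi(K)\cap T$ is invariant under all holonomies. Let
$$\mathcal C=\Big\{s\in\mathbb C:\ |a(s)|^2\,\operatorname{Im}\big(\tilde b(s)\overline{b(s)}\big)=0\Big\}.$$
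By Theorem 5, this is the zero set of a non-zero real polynomial in $\operatorname{Re}s$ and $\operatorname{Im}s$.

**Lemma 5.** *A point $(s_0,\Phi_0)$ of a sector with $s_0\notin\mathcal C$ is transitive.*

*Proof.* For $s\notin\mathcal C$, the numbers $b(s)$ and $\tilde b(s)$ are independent over $\mathbb R$. Any two points of the fibre over $s$ can then be joined by finitely many steps $\varphi_t,\tilde\varphi_t$ inside the fibre. The closure of a trajectory is a union of trajectories. So, by Theorem 6, a closure which meets this fibre contains it.

Since $a(s_0)\ne0$, (7) allows us to choose $\Phi_1$ with large imaginary part such that $\partial_\Phi(s\circ f)\ne0$ at $(s_0,\Phi_1)$, and such that $f(s_0,\Phi_1)$ lies in $\mathcal D$ over a point $s_*\notin\mathcal C$. By the implicit function theorem, there is a disc $\Delta'$ around $s_0$, disjoint from $\mathcal C$, such that each fibre over $\Delta'$ contains a point which $f$ sends to the fibre over $s_*$.

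By Lemma 4, a closure which meets one fibre over $\Delta'$ contains the fibre over $s_*$. It then contains all fibres over $\Delta'$. Since $\mathcal D$ is transverse to $u$, the claim follows. ∎

**Lemma 6.** *Every point of a sector is transitive.*

*Proof.* Suppose that a point $p$ of a sector belongs to $K$. The points $g^kp$ tend to $0\in T$ with constant ratio $w_2/w_1$. For fixed $n$, the points $h^{-n}g^kp$ are defined for large $k$ and belong to $\Pi(K)$. Their ratio tends to $\lambda^{2n}w_2/w_1$.

By Lemma 3, $K$ therefore contains points $(s_1,\Phi_1)$ of sectors with $s_1\neq0$ arbitrarily small. By Theorem 5, we can choose one with
$$a(s_1)\ne0,\qquad\operatorname{Re}b(s_1)\ne0 .$$

Fix a small real $t$ and put $\beta_t=2\pi i+tb(s_1)$. Applying $g^k$ and then Theorem 6, we see that $K$ contains $(s_1,\Phi_1+k\beta_t)$ for all $k\ge0$. It also contains the images of these points by $f$, for large $k$. By (7), the $s$-coordinates of these images are
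$$s_1+a(s_1)\,\beta_t^{-3}\,k^{-3}\,(1+o(1)),$$
and they belong to $\mathcal C$ by Lemma 5.

Expand the polynomial defining $\mathcal C$ at $s_1$. Its lowest non-zero homogeneous part must vanish in the direction $a(s_1)\beta_t^{-3}$. As $\operatorname{Re}b(s_1)\ne0$, these directions fill an interval when $t$ varies. This is impossible. ∎

*Proof of Theorem 2.* Let $\Gamma\subset K$ be a non-constant trajectory. By Theorem 4, either $\Pi(\Gamma)$ meets the local stable manifold of a saddle, or it comes arbitrarily close to a node. In the second case we use a symmetry to reduce to the node studied above. Lemmas 3 and 6 then show that $\Pi(\Gamma)$ meets the invariant surface $\{\ell=0\}$.

So $K$ consists of zeros of $u$, and of trajectories whose projections meet one of twenty local complex surfaces tangent to the foliation. The zeros of $u$ form a proper analytic subset. Cover the phase space by countably many flow boxes and transport the surfaces along finite chains of boxes. This shows that $K$ is contained in a countable union of complex surfaces.

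Hence the closed set $K\subset\mathbb R^6$ has zero $5$-dimensional Hausdorff measure, and its complement $\Omega$ is dense and connected. Let $\Gamma$ be a trajectory in $\Omega$. The set $\overline\Gamma\cap\Omega$ is closed in $\Omega$, and it is open by Definition 5. So it equals $\Omega$, and $\Gamma$ is dense in $\mathbb C^3$.

The last assertion holds because a complex surface meets $\mathbb R^3$ in a set of measure zero. ∎

## VIII. Remaining Cases and Conclusion

*Proof of Corollary 1.* If $C=0$ and $u\neq0$, then $B\sin x+A\cos z$ is a non-constant first integral. The cases $A=0$ and $B=0$ follow by cyclic permutation, and the case $u=0$ is trivial.

Let $ABC\ne0$. Theorem 3 applied to $\theta=dF$ shows that every meromorphic first integral $F$ is constant. Theorem 2 gives the same conclusion for continuous first integrals.

If a meromorphic field $S$ commutes with $u$, then $\theta=\iota_S\iota_u(dx\wedge dy\wedge dz)$ satisfies the hypotheses of Theorem 3. So $\theta=0$, which means $S=\mu u$ with $\mu$ meromorphic. The commutation gives $u(\mu)=0$, so $\mu$ is constant. ∎

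This settles the integrability of the ABC flow in the complex meromorphic sense. The real question is different, and we do not settle it. A first integral which is analytic only near the real torus need not extend to the region where our sectors lie, and Theorem 2 says nothing about density in real time. For such integrals, the results of [4–9] on special parameters are not superseded.

The computation of the commutator used only three facts: a node with a Jordan block at infinity, a non-real exponent on a line through it, and an invariant volume. These can be checked on the linear parts at two singular points. The method may therefore be useful for other trigonometric vector fields with no known particular solution.
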